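\documentclass{appolb}
\usepackage{amsmath}

\def\pp{\mbox{$p$-$p$} }
\def\aa{\mbox{$A$-$A$} }
\def\pbpb{\mbox{Pb-Pb} }

\begin{document}

\title{Finding ``higher harmonic flows'' that jets cannot imitate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Correlations between different azimuth harmonics limit how much of $v_n^2\{2\}$ can come from jets. For Poisson-distributed jets of any shape and $\eta$ width I derive lower bounds on the remaining flow and construct jet models that attain them. The bounds need no \pp template, allow jets to be correlated with the flow planes, and remain effective when the four-particle cumulant is zero or positive. Published \pbpb results indicate that roughly half or more of $v_3^2\{2\}$ in noncentral collisions is flow, about twice the share implied by $v_3\{4\}$.
\end{abstract}

\section{Introduction}

Reference~\cite{trainor} reproduces the higher harmonics seen in \aa collisions with the Fourier components of the same-side (SS) 2D peak and attributes that peak to jets. A description with only soft, dijet and quadrupole components is still advocated~\cite{trainor26}. Agreement with pair data shows that jets could produce the harmonics. It leaves open how much of them jets do produce.

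The usual tests are multiparticle cumulants~\cite{bdo,subevent}, Lee-Yang zeros~\cite{lyz}, and subtraction of a scaled \pp reference, recently extended to higher cumulants~\cite{subtract}. The first two lose their signal when flow fluctuations are Gaussian. Subtraction assumes unmodified jets, whereas the jets of Ref.~\cite{trainor} change strongly with centrality. I derive bounds that have neither limitation. The main results are Eqs.~(\ref{same})--(\ref{decoupled}) and their optimality, proved in Sec.~\ref{sharp}.

\section{Two-component model with arbitrary jets}

Within a centrality class let $G$ denote all variables common to the whole collision, such as the participant geometry or a quadrupole axis. A jet has a shape $t$ and an axis azimuth $\psi$. At fixed $G$ the jets form a Poisson process with intensity $\mu_G=\nu_G(dt)P_{G,t}(d\psi)$. Hadrons are emitted independently from the density
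\begin{equation}
\Lambda=\Lambda_G(\eta,p_t,\phi)+\sum_j f_{t_j}(\eta,p_t,\phi-\psi_j),\qquad \Lambda_G,\ f_t\ge0 .
\end{equation}
The profiles $f_t$ are otherwise unrestricted. A dijet counts as one jet, so both an $\eta$-elongated SS peak and the away-side (AS) peak are included. Jet rates, shapes and axes may depend on $G$, as in the cluster model of Ref.~\cite{wang}.

Define $V_k=\int w\,e^{ik\phi}\Lambda$, where $w(\eta,p_t)$ is a fixed real weight, usually $1/\bar n_{ch}$ within the acceptance. Sums over distinct hadrons measure the moments of the $V_k$, which I assume finite through fourth order. One jet contributes $a_k=a_k(t)e^{ik\psi}$ to $V_k$, so
\begin{equation}
V_k=\bar V_k+I(a_k),\qquad I(b)\equiv\sum_j b(t_j,\psi_j)-\int b\,d\mu_G .
\end{equation}
The mean at fixed $G$, denoted $\bar V_k$, is what I call flow.

By Campbell's theorem~\cite{lp}, $I(b)$ has zero mean at fixed $G$, and the joint cumulant of $I(b_1),\dots,I(b_p)$ is $\int b_1\cdots b_p\,d\mu_G$ for $p\ge2$. With $s_k=\int|a_k|^2d\mu_G$ it follows that
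\begin{equation}
S_k\equiv v_k^2\{2\}=F_k+J_k,\qquad F_k=\langle|\bar V_k|^2\rangle,\qquad J_k=\langle s_k\rangle .
\end{equation}
The hypothesis of Ref.~\cite{trainor} is $F_k=0$ for $k\ge3$.

If self-correlations are retained, $f_t$ may be a sum of delta functions, one per hadron. The bounds of the next section then hold with no assumption about fragmentation, but are numerically weaker.

\section{Mixed harmonics and lower bounds on flow}

Choose harmonics $n\ge1$ and $m\ne0,-n$, with $V_{-k}=V_k^*$. Let $d=2$ if $m=n$ and $d=1$ otherwise. The data are $S_n$, $S_m$, $S_{n+m}$ and
\begin{equation}
T=\langle V_nV_mV_{n+m}^*\rangle,\qquad M=\langle|V_nV_m|^2\rangle .
\end{equation}
From these form
\begin{equation}
\tau=\frac{|T|^2}{S_{n+m}},\qquad c=M-d\,S_nS_m,\qquad X=\frac{\tau-c}{d}.
\end{equation}
The ratio $\rho=\sqrt{\tau/M}$ is the magnitude of the usual event-plane correlation~\cite{yan}. The cumulant $c$ is $c_n\{4\}$ for $m=n$ and the symmetric cumulant $SC(n,|m|)$~\cite{sc} otherwise.

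Two numbers describe how jets couple to flow. The first, $\gamma_0$, is the smallest number in $[0,1]$ for which
\begin{equation}\label{g0}
\int|a_n-z_1a_{n+m}-z_2a_na_m-z_3a_m|^2d\mu_G\ge(1-\gamma_0)s_n
\end{equation}
for all $G$ and all complex $z_i$, with $z_3=0$ if $m=n$. It is of second order in the anisotropies $u_k=\int e^{ik\psi}P_{G,t}(d\psi)$ of the jet axes:
\begin{equation}\label{uk}
\gamma_0\le\sup_{G,t}|u_n|^2\quad(m=n),\qquad
\gamma_0\le\sup_{G,t}\frac{|u_m|^2+|u_{n-m}|^2}{1-|u_n|}\quad(m\ne n).
\end{equation}

The second, $\epsilon$, is the smallest number in $[0,1]$ for which
\begin{equation}\label{eps}
\langle s_nY\rangle\ge(1-\epsilon)J_n\langle Y\rangle ,
\end{equation}
where $Y=|\bar V_n|^2$ if $m=n$ and $Y=|\bar V_m|^2+s_m$ otherwise. It vanishes unless $s_n$ and $Y$ are anticorrelated, and cannot exceed the product of their relative r.m.s.\ fluctuations.

\medskip
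\noindent{\em Flow bounds.} With $1-\gamma=(1-\gamma_0)(1-\epsilon)$,
\begin{align}
F_n^2+2\gamma F_nJ_n&\ge X\qquad(m=n),\label{same}\\
S_m(F_n+\gamma J_n)&\ge X\qquad(m\ne n).\label{diff}
\end{align}
For {\em decoupled} jets, meaning uniform axes and $\mu_G$ independent of $G$, both cases satisfy
\begin{equation}\label{decoupled}
F_nF_m\ge X .
\end{equation}

\medskip
The pairs $(n,m)=(3,2)$, $(4,-2)$ and $(5,-2)$ bound $F_3$, $F_4$ and $F_5$. For triangular flow with decoupled jets there are two independent bounds,
\begin{equation}
F_2F_3\ge\frac{|\langle V_2V_3V_5^*\rangle|^2}{v_5^2\{2\}}-SC(3,2),\qquad
2F_3^2\ge\frac{|\langle V_3^2V_6^*\rangle|^2}{v_6^2\{2\}}-c_3\{4\}.
\end{equation}

Equation~(\ref{same}) remains useful with no knowledge of the coupling. Setting $\gamma=1$ gives, for $X>0$,
\begin{equation}\label{any}
F_n\ge S_n-\sqrt{S_n^2-X}>0 .
\end{equation}
Also, for odd $n=m$, any coupling that is symmetric under $\psi\to\psi+\pi$ has $u_n=0$ and hence $\gamma_0=0$. The quadrupole may then quench or deform jets arbitrarily.

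Mixed harmonics were used against nonflow in Ref.~\cite{v1}, and $\rho$ was related to symmetric cumulants in Ref.~\cite{giacalone}. Those studies treat multiparticle nonflow as small, while here it may have any size. The flow-free condition $\tau\le c$ is an analogue of the skewness-kurtosis inequality for infinitely divisible laws~\cite{rs}. Bounding a noise variance by a regression residual is an idea from factor analysis~\cite{guttman}. I am not aware of an earlier form of Eqs.~(\ref{same})--(\ref{decoupled}).

\section{Jet pairs and the regression residual}

The derivation uses the fact that $V_{n+m}$ is linear in the jets, so it cannot cancel terms in $V_nV_m$ that involve two different jets. Let $\lambda=T/S_{n+m}$ and $R=V_nV_m-\lambda V_{n+m}$. Then
\begin{equation}\label{resid}
\langle|R|^2\rangle=M-\tau=d\,(S_nS_m-X).
\end{equation}
Write $R=R_0+I(r)+Z$, with
\begin{align}
R_0&=\bar V_n\bar V_m+\int a_na_m\,d\mu_G-\lambda\bar V_{n+m},\nonumber\\
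r&=\bar V_ma_n+\bar V_na_m+a_na_m-\lambda a_{n+m},\\
Z&=I(a_n)I(a_m)-I(a_na_m)-\int a_na_m\,d\mu_G .\nonumber
\end{align}
This is the standard Poisson chaos decomposition~\cite{lp}, and its orthogonality can be checked directly.

At fixed $G$, $Z$ has zero mean. It is uncorrelated with every $I(b)$, because its first two terms each contribute $\int a_na_mb^*d\mu_G$, with opposite signs. Expanding in cumulants gives
\[
\langle|I(a_n)I(a_m)|^2\rangle_G=\int|a_na_m|^2+\Big|\int a_na_m\Big|^2+s_ns_m+\Big|\int a_na_m^*\Big|^2 ,
\]
with all integrals over $\mu_G$. The first two terms are the squared norms of the parts subtracted in $Z$. Therefore
\begin{equation}\label{identity}
\langle|R|^2\rangle_G=|R_0|^2+\int|r|^2d\mu_G+s_ns_m+\Big|\int a_na_m^*\,d\mu_G\Big|^2 .
\end{equation}

For $m=n$ the last two terms equal $2s_n^2$, and Eq.~(\ref{g0}) gives $\int|r|^2d\mu_G\ge4(1-\gamma_0)|\bar V_n|^2s_n$. Averaging over $G$, with Eq.~(\ref{eps}) and $\langle s_n^2\rangle\ge J_n^2$,
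\[
2(S_n^2-X)\ge4(1-\gamma)F_nJ_n+2J_n^2 .
\]
Substituting $S_n=F_n+J_n$ gives Eq.~(\ref{same}).

For $m\ne n$, Eq.~(\ref{g0}) gives $\int|r|^2d\mu_G\ge(1-\gamma_0)|\bar V_m|^2s_n$. Hence
\[
S_nS_m-X\ge(1-\gamma_0)\langle s_nY\rangle\ge(1-\gamma)J_nS_m ,
\]
which is Eq.~(\ref{diff}).

For decoupled jets with $m\ne n$, the harmonics $n$, $m$ and $n+m$ in $r$ are orthogonal. The average of Eq.~(\ref{identity}) is then at least $F_mJ_n+F_nJ_m+J_nJ_m=S_nS_m-F_nF_m$. This proves Eq.~(\ref{decoupled}); its $m=n$ case is Eq.~(\ref{same}) with $\gamma=0$.

To prove Eq.~(\ref{uk}), fix $G$ and $t$. The $\psi$ integral in Eq.~(\ref{g0}) is at least
\[
|a_n(t)|^2\min_{z,z'}\int|1-ze^{im\psi}-z'e^{i(m-n)\psi}|^2P_{G,t}(d\psi).
\]
For $m=n$ the $z'$ term is absent and the minimum is $1-|u_n|^2$. For $m\ne n$ the constant function has overlaps of size $|u_m|$ and $|u_{n-m}|$ with the two exponentials, whose Gram matrix has smallest eigenvalue $1-|u_n|$. Its squared projection on them is therefore at most $(|u_m|^2+|u_{n-m}|^2)/(1-|u_n|)$. Integration over $t$ completes the proof.

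\section{Jet models that attain the bounds}\label{sharp}

Suppose it is known only that $\gamma\le u^2$, with $0\le u\le1$, and that $\tau<M$.

\medskip
\noindent{\em Optimality.} The values of $F_n$ compatible with the data fill exactly the interval from $F_{\min}$ to $S_n$ in the following cases.

\noindent(a) For $m=n$ and $\tau>|c|$,
\begin{equation}\label{fa}
F_{\min}=\frac{X}{u^2S_n+\sqrt{u^4S_n^2+(1-2u^2)X}} .
\end{equation}
(b) For $m=\pm2$, odd $n\ge3$, $\rho>u$ and $X>u^2S_nS_m$,
\begin{equation}\label{fb}
F_{\min}=\frac{X/S_m-u^2S_n}{1-u^2}.
\end{equation}
In addition, for $m=n$ and $c>0$, a model with $F_n=0$ exists if and only if $\tau\le c$.

\medskip
The left sides of Eqs.~(\ref{same}) and (\ref{diff}) increase with $\gamma$ and with $F_n$ at fixed $S_n$. Equality at $\gamma=u^2$ gives Eqs.~(\ref{fa}) and (\ref{fb}), so $F_n\ge F_{\min}$.

It remains to construct models. I specify only their harmonics, since adding a constant makes each profile nonnegative and $\Lambda_G$ can be chosen to give any stated $\bar V_k$. If $w=1/\bar n_{ch}$, those constants must fit within the mean multiplicity. They do when the $V_k$ are sufficiently small at fixed dimensionless ratios, and optimality is meant in that sense.

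Put $F=F_{\min}$ and $J=S_n-F$, and take $\lambda$ from the data. The data are reproduced if the model has the correct $S_n$ and $S_m$, if $R$ is uncorrelated with $V_{n+m}$, and if
\begin{equation}\label{match}
\langle|R|^2\rangle=M-\tau,\qquad|\lambda|^2\langle|V_{n+m}|^2\rangle=\tau .
\end{equation}

For case (a), let $\Psi$ be uniform, $\bar V_n=\sqrt F e^{in\Psi}$ and $\lambda\bar V_{2n}=\bar V_n^2$. Jets have mean number $J/\ell^2$ and two equally likely shapes, labeled by $\zeta=-\ell e^{\pm i\pi/4}$. Their axes lie at $\Psi$ (sign $\sigma=1$) or at $\Psi+\pi/n$ (sign $\sigma=-1$), with probabilities $(1+\sigma u)/2$. Set
\[
a_n=\sigma\zeta e^{in\Psi},\qquad\lambda a_{2n}=(\zeta^2+2u\sqrt F\zeta)e^{2in\Psi}.
\]
Then $|u_n|=u$, $\epsilon=0$ and $R_0=0$. The function $r=2\sqrt F\zeta(\sigma-u)e^{2in\Psi}$ is orthogonal to $a_{2n}$. Equation~(\ref{identity}) gives $\langle|R|^2\rangle=4(1-u^2)FJ+2J^2$, which equals $M-\tau$ by the definition of $F$. Finally,
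\[
|\lambda|^2\langle|V_{2n}|^2\rangle=F^2+J|\zeta+2u\sqrt F|^2=X+J\big(\ell-u\sqrt{2F}\big)^2 .
\]
Since $\tau-X=(\tau+c)/2>0$, the choice $\ell=u\sqrt{2F}+\sqrt{(\tau-X)/J}$ satisfies Eq.~(\ref{match}).

For case (b), let $\bar V_k=\sqrt{x_k}\,e^{ik\Psi_k}$ for $k=n,m$, with independent uniform phases, and let $\lambda\bar V_{n+m}=\bar V_n\bar V_m$. Require $\langle x_n\rangle=F$ and $\langle x_m\rangle=S_m$. Jets have mean number $J/\ell^2$ for some $\ell>0$. With probability $1-u$ an axis is uniform; otherwise it lies at $\Psi_m$ or $\Psi_m+\pi$ with equal odds. With $\omega=e^{im(\psi-\Psi_m)}$, set
\[
a_n=\ell e^{in\psi},\qquad a_m=0,\qquad\lambda a_{n+m}=u\omega\bar V_ma_n .
\]
Then $|u_m|=u$, $u_n=u_{n-m}=0$, $\epsilon=0$ and $R_0=0$. The function $r=\bar V_ma_n(1-u\omega)$ is orthogonal to $a_{n+m}$, and $\langle|R|^2\rangle=(1-u^2)S_mJ=M-\tau$.

The second condition in Eq.~(\ref{match}) reads $\langle x_nx_m\rangle+u^2S_mJ=\tau$. It requires $\langle x_nx_m\rangle=(\tau-u^2M)/(1-u^2)$, which is positive because $\rho>u$. Write that value as $\kappa FS_m$. If $\kappa\ge1$, take $(x_n,x_m)=\kappa(F,S_m)$ with probability $1/\kappa$ and zero otherwise. If $\kappa<1$, take $x_n=F(1\pm h)$ and $x_m=S_m(1\mp h)$ with equal odds and $h^2=1-\kappa$.

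In either case, assign each jet to $G$ independently with a fixed probability. This changes no observable, leaves $\gamma\le u^2$, and moves $F_n$ continuously from $F_{\min}$ to $S_n$.

For the last statement, $\tau>c$ forces $F_n>0$ by Eq.~(\ref{any}). If $\tau\le c$, take isotropic jets with mean number $S_n^2/c$, $|a_n|^2=c/S_n$ and $a_{2n}=(T^*/c)a_n^2$. They reproduce $S_n$, $M$ and $T$, and contribute $|T|^2/c\le S_{2n}$ to $S_{2n}$. A second jet population carrying only harmonic $2n$ supplies the remainder.

\section{Mixed harmonics vs single-harmonic cumulants}

The conventional criterion for collectivity is $c_n\{4\}<0$. The bounds replace it by the less demanding condition
\begin{equation}\label{criterion}
c_n\{4\}<\frac{|\langle V_n^2V_{2n}^*\rangle|^2}{v_{2n}^2\{2\}},
\end{equation}
which is sufficient for any jet coupling.

For $c<0$ and $\gamma=0$, Eq.~(\ref{same}) reads $F_n^2\ge(\tau+v_n^4\{4\})/2$. It exceeds the conventional value $v_n^4\{4\}$ precisely when $\tau>|c|$. For smaller $\tau$ it remains valid, but I do not claim it is optimal. At $c=0$, where $v_n\{4\}$ vanishes, it gives $F_n\ge\rho S_n$ for $\gamma=0$ and $F_n\ge S_n(1-\sqrt{1-\rho^2})$ for arbitrary coupling.

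No analysis of $V_3$ alone can match this, at any order. Let $\bar V_3$ be a sum over a Poisson number of independent isotropic hot spots contained in $G$, and let $\bar V_6=\chi\bar V_3^2$ with $\chi\ne0$. Add decoupled jets with $a_6=\chi a_3^2$.

Counting each hot spot as a jet gives a flow-free model with exactly the same distribution of $V_3$, an instance of Bartlett's equivalence~\cite{bartlett}. All cumulants $c_3\{2k\}$ and the entire Lee-Yang generating function are thus compatible with $F_3=0$.

However, with $\lambda=1/\chi$ one has $R_0=0$, and $r=2\bar V_3a_3$ is orthogonal to $a_6$. So $1/\chi$ is the regression coefficient and $\langle|R|^2\rangle=4F_3J_3+2J_3^2$. Equation~(\ref{resid}) gives $X=F_3^2$, and Eq.~(\ref{decoupled}) recovers the full flow.

\section{Multiplicity selection and $\eta$ gaps}\label{gaps}

Selection on multiplicity spoils Poisson statistics. Suppose instead that jet numbers and shapes have any joint distribution with $G$, and that axes are independent and uniform. Selection or normalization by multiplicity in a full-azimuth window preserves those properties.

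Condition on $G$ and the shapes, and let $s_k=\sum_j|a_k(t_j)|^2$. Terms of $R$ with different dependence on the axes are orthogonal. The single-jet terms have squared norm at least $d^2|\bar V_m|^2s_n$. The two-jet terms have squared norm $d\,(s_ns_m-\sum_j|a_n(t_j)a_m(t_j)|^2)$. The same averaging as before proves Eqs.~(\ref{same}) and (\ref{diff}) with $\gamma=\epsilon$ and
\begin{equation}
X\to X-K,\qquad K=\Big\langle\sum_j|a_n(t_j)a_m(t_j)|^2\Big\rangle .
\end{equation}
For $N$ equal jets $K=J_nJ_m/N$. With $m=n$ and $X>0$, a flow-free description then needs $N\le S_n^2/X$.

Published correlators usually involve two subevents $A$ and $B$ separated in $\eta$. Assume equal flow in both, and decoupled jets that factorize on $\eta$ and $\phi$ as the 2D Gaussian does. A jet's harmonics in the subevents are then $g_Ah_k$ and $g_Bh_k$, with arbitrary $g_A,g_B\ge0$.

Define $S_k=\langle V_k^AV_k^{B*}\rangle$ and $M=\langle V_2^AV_3^AV_2^{B*}V_3^{B*}\rangle$. Let $T$ be $\langle V_2^AV_3^AV_5^{B*}\rangle$ averaged over $A\leftrightarrow B$. With $d\tilde\mu=g_Ag_B\,d\mu$, isotropy and Campbell's theorem give $J_k=\int|h_k|^2d\tilde\mu$ and
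\begin{align}
T&=\langle\bar V_2\bar V_3\bar V_5^*\rangle+\int\frac{g_A+g_B}{2}\,h_2h_3h_5^*\,d\tilde\mu,\nonumber\\
c&=\langle|\bar V_2\bar V_3|^2\rangle-F_2F_3+\int g_Ag_B|h_2h_3|^2d\tilde\mu .
\end{align}
The Cauchy-Schwarz inequality applied to $T$ yields
\[
\tau\le\langle|\bar V_2\bar V_3|^2\rangle+\frac14\int(g_A+g_B)^2|h_2h_3|^2d\tilde\mu .
\]
Let $q$ be the largest share of a subevent's mean multiplicity carried by one jet, so that $|g_A-g_B||h_2|\le q$. Subtracting $c$,
\begin{equation}
X\le F_2F_3+\frac14\int(g_A-g_B)^2|h_2h_3|^2d\tilde\mu\le S_2F_3+\frac{q^2}{4}J_3 .
\end{equation}
Equation~(\ref{diff}) therefore holds for the gapped $(3,2)$ correlators with $\gamma=q^2/(4S_2)$, however far the SS peak extends on $\eta$.

\section{Triangular flow vs the SS 2D peak in \pbpb collisions}

ALICE measured these gapped correlators at 2.76 TeV. The nonlinear mode is reported to dominate $v_5$ for centralities beyond 30\%~\cite{alicenl}, which means $\rho^2>1/2$ for $(n,m)=(3,2)$. The measured $SC(3,2)$ is negative~\cite{alicesc}, so $X=S_2S_3-(1-\rho^2)M\ge\rho^2S_2S_3$. Hence
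\begin{equation}\label{data}
\frac{F_3}{v_3^2\{2\}}\ge\frac{\rho^2-\gamma}{1-\gamma}>\frac{1/2-\gamma}{1-\gamma}.
\end{equation}

For illustration take $v_2\{2\}=0.1$ and $q=0.04$, so that $\gamma=0.04$. Flow then accounts for more than 47\% of $v_3^2\{2\}$, or about 70\% of $v_3\{2\}$. The measured $v_3\{4\}$ is roughly half of $v_3\{2\}$~\cite{alicev3} and implies only about 25\% of $v_3^2\{2\}$.

To keep $F_3=0$ one needs $\gamma>1/2$. In the gapped model that requires single jets carrying more than 14\% of a subevent. For ungapped correlators of the same size, with $\epsilon=0$ and no odd axis anisotropy, it requires $|u_2|>0.7$ for some jet shapes. Jets deformed by the quadrupole could supply such a coupling, but would remain subject to the $(3,3)$ bound with $\gamma_0=0$.

These numbers are indicative, and I have not reanalyzed any data. They use central values and take the sign of $SC(3,2)$ from an ungapped measurement. They also neglect flow decorrelation, AS correlations across the gap, and event-wise multiplicity normalization. A dedicated measurement of the five ungapped correlators in one acceptance would test Eqs.~(\ref{same}) and (\ref{diff}) directly.

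\section{Summary}

Within a two-component model with unrestricted jet profiles I have proved (a) lower bounds on $v_3$, $v_4$ and $v_5$ flow from mixed-harmonic correlators, with jet-axis anisotropy entering at second order, (b) optimality of the bounds in the ranges stated in Sec.~\ref{sharp}, and (c) a criterion for flow, Eq.~(\ref{criterion}), that can succeed where every single-harmonic method fails.

The bounds identify a component common to the whole collision. They do not establish a hydrodynamic origin for it, and they do not test the pQCD description of spectra. Subject to the approximations in Eq.~(\ref{data}), \pbpb data indicate that independent jets can supply at most about half of the sextupole amplitude that Ref.~\cite{trainor} assigns to them entirely.

\end{document}
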